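\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obser}[theorem]{Observation}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\charge}{charge}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\last}{last}

\title{Hierarchical Cluster Deletion:\\ Doubly Logarithmic Approximations and Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hierarchical cluster deletion asks for nested partitions of a sequence of graphs into cliques, deleting edges of minimum total weight. It captures the classical problem of fitting an ultrametric that underestimates no distance and has minimum total excess. We give a randomized polynomial-time $O(\log\log n)$-approximation, an exponential improvement over the $O(\log n\log\log n)$ guarantee of region growing. The same bound holds for hierarchical correlation clustering with cannot-link constraints, and for fitting a dominating tree metric to a metric. We then show that the canonical linear program has integrality gap $\Omega(\log\log n/\log\log\log n)$, although its gap is constant for one level and also constant without the clique constraint. The same instances show that our guarantee is nearly the best possible against the lower bound that we use.
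\end{abstract}

\section{Introduction}
\textsc{Cluster Deletion} seeks a partition of a graph into cliques that cuts as few edges as possible. It is the version of correlation clustering in which dissimilar objects may never share a cluster. The graph often comes from thresholding a table of distances, and then no single threshold is the right one. It is natural to cluster at all thresholds at once, with each partition refining the next. We call this problem \textsc{Hierarchical Cluster Deletion}.

In the language of numerical taxonomy, the task is to increase the given distances as little as possible in total so that they form an ultrametric. Complete linkage clustering produces a feasible solution, and finding the best one is NP-hard. This one-sided fitting problem goes back at least to K\v{r}iv\'anek~\cite{K88} and to Farach, Kannan, and Warnow~\cite{FKW95}.

\paragraph{Previous work.}
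For one level, Charikar, Guruswami, and Wirth~\cite{CGW05} obtained a 4-approximation by rounding a linear program (LP), and Veldt, Gleich, and Wirth~\cite{VGW18} improved the factor to 2. Balmaseda, Xu, Cao, and Veldt~\cite{BXCV24} gave fast combinatorial 3-approximations from weaker lower bounds based on strong triadic closure. The factor 2 is optimal under the Unique Games Conjecture~\cite{A26,AKV26,CX26}.

For many levels, Ailon and Charikar~\cite{AC11} used region growing to fit ultrametrics and tree metrics within a factor $O(\log n\log\log n)$. Their LP rounding can be run with non-edges fixed at distance one, and this gives the best guarantee we know of for our problem. When errors in both directions are allowed, Cohen-Addad, Das, Kipouridis, Parotsidis, and Thorup~\cite{CDKPT24} obtained a constant factor. An, Kao, Lee, and Lee~\cite{AKLL25} reduced the constant for ultrametrics below 26. Both algorithms round an LP, and both may place non-edges inside clusters.

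\paragraph{Motivating questions.}
Hard constraints alone cost a constant factor, and so does a hierarchy alone. The difficulty in combining them is that a conflict at a high level must be resolved at every lower level too. Doing so can destroy small clusters that carry almost all of the weight. Is a logarithmic loss necessary? Can the LP that handles each feature separately certify a constant factor for both?

\paragraph{Our contributions.}
We answer both questions in the negative.
\begin{itemize}
\item We give an $O(\log\log n)$-approximation for \textsc{Hierarchical Cluster Deletion}, and more generally for hierarchical correlation clustering with cannot-link constraints. With $L\ge2$ levels the ratio is also $O(\log L)$ (Theorem~\ref{thm:main}).
\item We obtain an $O(\log\log n)$-approximation for embedding a metric into a dominating tree metric of minimum total excess (Theorem~\ref{thm:tree}).
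\item We construct instances whose optimum exceeds both the canonical LP value and our own lower bound by a factor $\Omega(\log\log n/\log\log\log n)$ (Theorem~\ref{thm:gap}).
\end{itemize}
These results do not determine the approximability of the problem. The last one concerns relaxations and does not exclude a constant-factor algorithm.

The algorithm first ignores the hard constraints and represents a good hierarchy by a forest of height $h\le\log_2 n$. It then decides up to which level each link of the forest should be cut. The cuts along one path of the forest have only $4^h$ relevant patterns, so an LP of polynomial size can optimize over distributions on them. The union of $O(\log h)$ samples, followed by a cheap repair, suffices to resolve every conflict.

\section{Preliminaries and Related Work}
Let $V$ be a set of $n$ vertices. A \emph{hierarchy} is a sequence $P=(P_1,\dots,P_L)$ of partitions of $V$ in which $P_t$ refines $P_{t+1}$. We write $E(P_t)$ for the set of pairs that share a cluster of $P_t$. One hierarchy refines another if it does so at every level. The coarsest common refinement of $P$ and $Q$ is $P\wedge Q$.

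\subsection{Hierarchical Cluster Deletion}
An instance gives, for each level $t$, a weight $\delta_t\ge0$, an edge set $E_t$, and a set $F_t$ of \emph{forbidden} pairs. A hierarchy is \emph{feasible} if $E(P_t)\cap F_t=\emptyset$ for all $t$. Its cost is
\[
\cost(P)=\sum_{t=1}^L\delta_t\,|E_t\,\triangle\,E(P_t)|,
\]
and $\OPT$ is the least cost of a feasible hierarchy. In \textsc{Hierarchical Cluster Deletion}, $F_t$ consists of all pairs outside $E_t$. The \emph{canonical LP} for this case is
\begin{equation}\label{eq:canon}
\begin{array}{lll}
\min & \sum_t\delta_t\sum_{uv\in E_t}x_t(u,v)\\[2pt]
\text{s.t.} & x_t(u,w)\le x_t(u,v)+x_t(v,w) & \forall t,u,v,w\\
& 1\ge x_1(u,v)\ge\dots\ge x_L(u,v)\ge0 & \forall u,v\\
& x_t(u,v)=1 & \forall t,\ uv\notin E_t.
\end{array}
\end{equation}
We use a different lower bound. Let $\OPT_{1/2}$ be the least expected cost of a random hierarchy $P$ such that, for every $t$, each pair in $F_t$ is separated by $P_t$ with probability at least $1/2$. Clearly $\OPT_{1/2}\le\OPT$.

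\subsection{Dominating Ultrametrics}\label{sec:ultra}
Let $D$ be a real function on pairs, with distinct values $d_1<\dots<d_{L+1}$. Set $E_t=\{uv: D(u,v)\le d_t\}$ and $\delta_t=d_{t+1}-d_t$. A hierarchy $P$ defines $U(u,v)=d_t$, where $t$ is the first level at which $u$ and $v$ share a cluster, or $t=L+1$ if there is none. This gives exactly the functions with values in $\{d_1,\dots,d_{L+1}\}$ that satisfy the ultrametric inequality $U(u,w)\le\max\{U(u,v),U(v,w)\}$. Moreover,
\[
\cost(P)=\sum_{uv}|U(u,v)-D(u,v)|.
\]
We have $U\ge D$ exactly when every cluster of every $P_t$ is a clique of $E_t$. Any ultrametric dominating $D$ can be rounded down to the values $d_t$ and remains a dominating ultrametric. Finding the best one is therefore an instance of \textsc{Hierarchical Cluster Deletion}.

\subsection{Fit + Refine Framework}
We rely on the following published result.
\begin{theorem}[\cite{CDKPT24,AKLL25}]\label{thm:backbone}
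There is a constant $\alpha$ and a polynomial-time algorithm that, given the weights $\delta_t$ and edge sets $E_t$, finds a hierarchy $Q$ with $\cost(Q)\le\alpha\cost(H)$ for every hierarchy $H$.
\end{theorem}
Fix this hierarchy $Q$. It need not be feasible, but $\cost(Q)\le\alpha\OPT_{1/2}$. For a refinement $P$ of $Q$, define
\[
\loss(P)=\sum_t\delta_t\,|E(Q_t)\setminus E(P_t)|.
\]
The triangle inequality for symmetric differences gives the next observation.
\begin{obser}\label{obs:loss}
If $P$ refines $Q$, then $\cost(P)\le\cost(Q)+\loss(P)$. For every hierarchy $H$, we have $\loss(H\wedge Q)\le\cost(H)+\cost(Q)$.
\end{obser}

\section{Improved Approximation Algorithm}
We look for a feasible refinement of $Q$ with small loss. The proof uses three standard devices: writing a dynamic program as an LP, threshold rounding as for vertex cover, and random sampling with alteration.

\subsection{Shallow Forest Lemma}
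We build a rooted forest whose leaves are the vertices. To distinguish it from the input graphs, we speak of its \emph{nodes} and \emph{links}. Each node $\nu$ has a set $\core(\nu)\subseteq V$, and each link $e$ has a level $\lev(e)$.

The \emph{rank} of a cluster $C$ is $\lfloor\log_2|C|\rfloor$. Let $Q_0$ be the partition into singletons, where $\{v\}$ is represented by the leaf $v$ with core $\{v\}$. Process the levels in increasing order. A cluster $C\in Q_t$ is a union of clusters of $Q_{t-1}$, at most one of which has the rank of $C$.
\begin{itemize}
\item If one does, its representative also represents $C$.
\item Otherwise $C$ is represented by a new node with core $C$.
\end{itemize}
The representatives of the remaining parts become children of the representative of $C$, by links of level $t$.

Write $V(\nu)$ for the set of leaves of the subtree of $\nu$. This is the last cluster that $\nu$ represents. The construction has the following properties.
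\begin{itemize}
\item[(F1)] Levels and ranks strictly increase along upward paths. Hence such a path has at most $h=\max\{2,\min\{L,\lfloor\log_2n\rfloor\}\}$ links.
\item[(F2)] The clusters of $Q_t$ are the vertex sets connected by links of level at most $t$. The top node of the component of a cluster $C$ represents $C$. Every other node $\nu$ of that component has $V(\nu)\subseteq C$.
\item[(F3)] If $\nu$ represents $C$, then $\core(\nu)\subseteq C$ and $|\core(\nu)|>|C|/2$.
\end{itemize}

For links, $e\preceq f$ means that $f$ equals $e$ or lies above it. The \emph{segment} $[e,f]$ consists of the links from $e$ to $f$ inclusive. If $\lev(e)\le t$, let $\tp_t(e)$ be the highest link $f\succeq e$ of level at most $t$, and put $W_t(e)=[e,\tp_t(e)]$. For a vertex $u$, let $W_t(u)$ be the possibly empty set of links of level at most $t$ above $u$.

A \emph{schedule} $\tau$ assigns each link a number in $\{0,\dots,L\}$. A link $e$ is \emph{cut at level $t$} if $\tau(e)\ge t$. The schedule defines a refinement $P^\tau$ of $Q$: two vertices in one cluster of $Q_t$ stay together when no link between them is cut at level $t$. Put $w_t(u)=\delta_t|C|$, where $C$ is the cluster of $u$ in $Q_t$, and define
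\[
\charge(\tau)=\sum_{t,u}w_t(u)\cdot\mathbf 1[\text{some link of $W_t(u)$ is cut at level $t$}].
\]
The path between two vertices $u,v$ of one cluster of $Q_t$ lies in $W_t(u)\cup W_t(v)$. Thus $\loss(P^\tau)\le\charge(\tau)$. Conversely, schedules lose only a constant factor.

\begin{lemma}\label{lem:schedule}
For every refinement $P$ of $Q$, there is a schedule $\tau$ such that $P^\tau$ refines $P$ and $\charge(\tau)\le8\loss(P)$.
\end{lemma}
\begin{proof}
The \emph{home} of a node at level $t$ is the cluster of $P_t$ containing more than half of its core, if there is one. Cut a link at level $t$ unless its ends have a common home. A common home at level $t$ gives one at level $t+1$, so this defines a schedule. Vertices joined by uncut links have the same home, so $P^\tau$ refines $P$.

Fix $C\in Q_t$. Let $S$ be a largest cluster of $P_t$ inside $C$, and let $s=|C\setminus S|$. Each vertex of $C$ is separated from at least $s$ others, so $C$ contributes at least $\delta_t|C|s/2$ to the loss. It suffices to show that at most $4s$ vertices of $C$ are charged at level $t$.

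This is trivial if $s\ge|C|/4$. Otherwise, by (F3), the representative of $C$ has home $S$. Every charged vertex then lies in $V(\nu)$ for some lower node $\nu$ of the component that does not have home $S$. For such a node,
\[
|V(\nu)\setminus S|\ge|\core(\nu)|/2\ge|V(\nu)|/4.
\]
The topmost such nodes have disjoint sets $V(\nu)\subseteq C$, whose total size is therefore at most $4s$.
\end{proof}

\subsection{An LP over Cut Patterns}
We next coarsen schedules. A \emph{pattern} $r$ assigns each link $e$ a link $r(e)\succeq e$. We say that $e$ \emph{reaches} $c$ if $e\preceq c\preceq r(e)$. The pattern gives the schedule $\tau_r(e)=\lev(r(e))-1$.

\begin{obser}\label{obs:pattern}
A link of $W_t(u)$ is cut at level $t$ by $\tau_r$ exactly when there is a link directly above $W_t(u)$ and it reaches that link.
\end{obser}

Given a distribution on patterns, a segment $W=[e,f]$, and a link $c\succeq f$, let
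\[
p_c(W)=\Pr[\text{some link of $W$ reaches $c$}],\qquad p_c(\emptyset)=0.
\]
Let $\mathcal P$ be the set of vectors $p$ that arise in this way.

\begin{lemma}\label{lem:polytope}
The set $\mathcal P$ is a linear image of an explicit polytope of polynomial size. Given a point of that polytope, we can sample in polynomial time from a distribution that realizes its image.
\end{lemma}
\begin{proof}
The \emph{state} of a link $e$ is the map $\sigma_e$ sending each $c\succeq e$ to the lowest link of $[e,c]$ that reaches $c$. It is well defined because $c$ reaches itself. It is also monotone. Indeed, let $e\preceq c'\preceq c$. Either $\sigma_e(c)\preceq c'$, in which case $\sigma_e(c)$ reaches $c'$, or $\sigma_e(c)$ lies above $c'$. In both cases $\sigma_e(c')\preceq\sigma_e(c)$. A chain of size at most $h$ has at most $4^h=O(n^2)$ monotone maps to itself, which bounds the number of states.

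The state of $e$ is determined by $r(e)$ and the state $\sigma$ of the link directly above $e$. It equals $e$ on $[e,r(e)]$ and agrees with $\sigma$ higher up. For topmost links, use a single dummy state $\sigma$ of probability one.

Introduce a variable $\pi(e,\sigma,c)\ge0$ for the probability that the link above $e$ has state $\sigma$ and $r(e)=c$. The probability of each state of $e$ is a sum of these variables. Require $\sum_c\pi(e,\sigma,c)$ to equal the probability of state $\sigma$ at the link above $e$. Every distribution satisfies these equations. Conversely, choose $r(e)=c$ from the top down with conditional probability proportional to $\pi(e,\sigma,c)$. By induction this reproduces all state probabilities. Finally, $p_c([e,f])=\Pr[\sigma_e(c)\preceq f]$ is linear in them.
\end{proof}

By Observation~\ref{obs:pattern}, $\E\charge(\tau_r)$ is a linear function of $p$, which we denote by $Z_1(p)$. For each segment $W$ whose links have level at most $t$, add a variable $y_t(W)\in[0,1]$. It is meant to indicate a link of $W$ cut at level $t$. Put $y_t(\emptyset)=0$ and $Z_2(y)=\sum_{t,u}w_t(u)\,y_t(W_t(u))$. Let $W_{uv}$ be the segment from $u$ up to the lowest common ancestor of $u$ and $v$.

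The \emph{pattern LP} minimizes $Z_1(p)+Z_2(y)$ over $p\in\mathcal P$ and $y$, subject to
\begin{align}
y_t(W)&\le y_{t'}(W') && \text{if $W\subseteq W'$ and $t'\le t$},\label{eq:mono}\\
y_t([e,f])&\le p_{\tp_t(e)}([e,b])+y_t([e,f]\setminus[e,b]) && \text{if $e\preceq b\preceq f$},\label{eq:split}\\
y_t(W_{uv})+y_t(W_{vu})&\ge 1/2 && \text{if $uv\in F_t\cap E(Q_t)$}.\label{eq:cover}
\end{align}
Each constraint is imposed whenever its variables exist. The LP has polynomial size.

\begin{lemma}\label{lem:lpvalue}
Every hierarchy $H$ gives a point $(p,y)$ of value at most $16(\cost(H)+\cost(Q))$ that satisfies \eqref{eq:mono} and \eqref{eq:split}, and has $y_t(W_{uv})+y_t(W_{vu})\ge1$ for all $uv\in E(Q_t)\setminus E(H_t)$. Consequently, the pattern LP has value at most $16(1+\alpha)\OPT_{1/2}$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:schedule} to $H\wedge Q$ to obtain $\tau$. Let $y_t(W)$ indicate that $\tau$ cuts a link of $W$ at level $t$. Then \eqref{eq:mono} and the stated inequalities hold, and $Z_2(y)=\charge(\tau)$.

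Let $r(e)$ be the highest $c\succeq e$ with $\lev(c)\le\tau(e)$, or $e$ if there is none. Let $p$ come from this single pattern. If $\lev(e)\le t\le\tau(e)$, then $e$ reaches $\tp_t(e)$, which gives \eqref{eq:split}. If $\lev(e)\le t\le\tau_r(e)$, then $r(e)\ne e$ and so $t\le\tau(e)$. Thus $Z_1(p)\le\charge(\tau)$. Observation~\ref{obs:loss} now bounds the value.

For the last claim, average these points over a random hierarchy attaining $\OPT_{1/2}$.
\end{proof}

\subsection{Rounding the Pattern LP}
\begin{algorithm}[t]
\caption{\textsc{SampleRepairCut}$(p,y)$}\label{alg:round}
\begin{algorithmic}[1]
\STATE Sample $\kappa=\lceil32\ln h\rceil+48$ independent patterns from the distribution realizing $p$.
\STATE For each link $e$, let $R(e)$ be the highest of its sampled values.
\STATE Independently choose $\theta$ uniformly from $[1/16,1/8]$.
\FORALL{$e\preceq b\preceq c$ with $p_c([e,b]\setminus\{e\})<\theta\le p_c([e,b])$}
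\STATE If no link of $[e,b]$ reaches $c$ in any sample, replace $R(e)$ by the higher of $R(e)$ and $c$.
\ENDFOR
\STATE Call $e$ \emph{active} at $t\ge\lev(e)$ if $e$ reaches $\tp_t(e)$ in $R$ and $y_t(W_t(e))\ge1/8$.
\STATE Let $\tau(e)$ be the maximum of $\tau_R(e)$ and all levels at which $e$ is active.
\STATE Return $P^\tau$.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:round} first builds a pattern $R$ that hits every segment that the distribution hits with constant probability. A union bound over all segments would need $\log n$ samples. The repair step lets us take a union bound along a single path instead.

\begin{lemma}\label{lem:repair}
Whenever $p_c(W)\ge1/8$, some link of $W$ reaches $c$ in $R$. Moreover, $\E\charge(\tau_R)\le(\kappa+1)Z_1(p)$.
\end{lemma}
\begin{proof}
Let $b$ be the top link of $W$, and let $e$ be the highest link of $W$ with $p_c([e,b])\ge\theta$. The loop examines $(e,b,c)$, which proves the first claim.

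For the second, fix a nonempty $W=W_t(u)$ with a link $c^+$ directly above it. By Observation~\ref{obs:pattern}, it suffices to show that some link of $W$ reaches $c^+$ in $R$ with probability at most $(\kappa+1)p_{c^+}(W)$. The samples account for at most $\kappa\,p_{c^+}(W)$.

A repair causes this event only through a triple $(e,b,c)$ with $e\in W$ and $c\succeq c^+$. Both $b$ and $c$ lie above $u$, so there are at most $h^2$ choices for them. Fix one. Given $\theta$, at most one link $e$ above $u$ satisfies the loop condition. Let $A$ be the possibly empty set of links above $W$ up to and including $b$. The link $e$ belongs to $W$ only if
\[
p_c(A)<\theta\le p_c(A\cup W)\le p_c(A)+p_c(W).
\]
This has probability at most $16p_c(W)\le16p_{c^+}(W)$. Given such a $\theta$, all samples miss $[e,b]$ with probability at most $(15/16)^\kappa\le h^{-2}\exp(-3)$. The repairs therefore account for at most $16\exp(-3)\,p_{c^+}(W)\le p_{c^+}(W)$.
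\end{proof}

\begin{lemma}\label{lem:round}
Given a feasible solution of the pattern LP of value $Z$, Algorithm~\ref{alg:round} returns a feasible hierarchy of expected loss at most $(\kappa+1)Z$.
\end{lemma}
\begin{proof}
\emph{Feasibility.} Let $uv\in F_t\cap E(Q_t)$. By \eqref{eq:cover}, we may assume that $W_{uv}=[e,f]$ has $y_t([e,f])\ge1/4$. Let $b$ be its highest link with $y_t([b,f])\ge1/8$, and let $c=\tp_t(e)$. The part above $b$ has $y_t$-value below $1/8$, so \eqref{eq:split} gives $p_c([e,b])\ge1/8$. By Lemma~\ref{lem:repair}, some $e'\in[e,b]$ reaches $c$ in $R$. Since $W_t(e')\supseteq[b,f]$, constraint \eqref{eq:mono} shows that $e'$ is active at $t$. Hence $u$ and $v$ are separated at level $t$.

\emph{Loss.} Suppose that $e\in W_t(u)$ is cut at level $t$ by $\tau$ but not by $\tau_R$. Then $e$ is active at some $t'\ge t$. It reaches $\tp_{t'}(e)$, so
\[
\lev(\tp_{t'}(e))\le\tau_R(e)+1\le t.
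\]
Thus $W_{t'}(e)\subseteq W_t(u)$, and \eqref{eq:mono} gives $y_t(W_t(u))\ge1/8$. It follows that
\[
\loss(P^\tau)\le\charge(\tau)\le\charge(\tau_R)+8Z_2(y).
\]
Take expectations and apply Lemma~\ref{lem:repair}, noting that $\kappa+1\ge8$.
\end{proof}

\begin{theorem}\label{thm:main}
A randomized polynomial-time algorithm returns a feasible hierarchy of expected cost $O(\log h)\cdot\OPT_{1/2}$, where $h=\max\{2,\min\{L,\lfloor\log_2 n\rfloor\}\}$. In particular, it is an $O(\log\log n)$-approximation for \textsc{Hierarchical Cluster Deletion} and for fitting a dominating ultrametric of minimum total excess.
\end{theorem}
\begin{proof}
Compute $Q$, solve the pattern LP, and run Algorithm~\ref{alg:round}. By Observation~\ref{obs:loss} and Lemmas~\ref{lem:lpvalue} and~\ref{lem:round}, the expected cost is at most $\bigl(\alpha+16(1+\alpha)(\kappa+1)\bigr)\OPT_{1/2}$.
\end{proof}

\subsection{Fitting a Dominating Tree Metric}
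A tree metric on $V$ is induced by a tree with nonnegative edge lengths, which may have additional nodes. We adapt the reduction from trees to ultrametrics of Agarwala et al.~\cite{ABFPT99}. That reduction fixes the distances to one vertex, which can conflict with domination. We therefore let the LP choose a slack for each vertex.

\begin{theorem}\label{thm:tree}
Given a metric $D$, a randomized polynomial-time algorithm finds a tree metric $T\ge D$ whose expected excess $\sum_{uv}(T(u,v)-D(u,v))$ is within $O(\log\log n)$ of the minimum.
\end{theorem}
\begin{proof}
Let $T^*$ be optimal, with excess $X$. By averaging, there is a vertex $a$ for which the numbers $\varepsilon_u=T^*(a,u)-D(a,u)$ satisfy $n\sum_u\varepsilon_u\le2X$. The algorithm tries every $a$ and keeps the best result. Define
\[
D'(u,v)=D(u,v)-D(a,u)-D(a,v),\qquad U^*(u,v)=T^*(u,v)-T^*(a,u)-T^*(a,v).
\]
Form the levels $d_t,E_t,\delta_t$ from $D'$ as in Section~\ref{sec:ultra}, and compute $Q$ for them.

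\emph{A good hierarchy exists.} With $T^*$ rooted at $a$, the number $-U^*(u,v)/2$ is the depth of the lowest common ancestor of $u$ and $v$. So $U^*$ satisfies the ultrametric inequality. Also
\[
U^*(u,v)-D'(u,v)=T^*(u,v)-D(u,v)-\varepsilon_u-\varepsilon_v.
\]
Round each value of $U^*$ to the nearest $d_t$, breaking ties upward. This map is monotone and fixes the values of $D'$, so each error at most doubles and none changes sign. The result $\bar U$ corresponds to a hierarchy $H$ with
\[
\cost(H)\le6X\qquad\text{and}\qquad D'(u,v)-\bar U(u,v)\le4\max\{\varepsilon_u,\varepsilon_v\}.
\]
In particular, $\cost(Q)\le6\alpha X$.

\emph{The LP.} Let $0=s_0<s_1<s_2<\cdots$ list the nonnegative differences between the $d_t$. Add variables $z_u(s_1)\ge z_u(s_2)\ge\dots\ge0$ to the pattern LP, and add $n\sum_{u}\sum_{i\ge1}(s_i-s_{i-1})z_u(s_i)$ to its objective. Replace \eqref{eq:cover} by
\[
y_t(W_{uv})+y_t(W_{vu})+z_u(s)+z_v(s)\ge1\qquad\text{if $uv\in E(Q_t)$ and $s=D'(u,v)-d_t>0$.}
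\]
Take the point that Lemma~\ref{lem:lpvalue} gives for $H$, with $z_u(s)=\mathbf 1[s\le4\varepsilon_u]$. It is feasible, since $uv\in E(H_t)$ implies $s\le D'(u,v)-\bar U(u,v)$. Hence the LP has value $O(X)$.

\emph{Rounding.} In an optimal solution, let $\eta_u$ be the largest $s_i$ with $z_u(s_i)\ge1/4$, or zero if there is none. Then $n\sum_u\eta_u=O(X)$. Put $uv$ in $F_t$ if $D'(u,v)-d_t>\max\{\eta_u,\eta_v\}$. The solution satisfies \eqref{eq:cover} for these sets. Lemma~\ref{lem:round} yields a hierarchy whose function $U$ satisfies
\[
U(u,v)+\eta_u+\eta_v\ge D'(u,v),\qquad \E\sum_{uv}|U(u,v)-D'(u,v)|=O(\log\log n)\,X.
\]
Replace $U(u,v)$ by $\max\{U(u,v),-2D(a,u),-2D(a,v)\}$. This preserves the ultrametric inequality. It also preserves both displayed bounds, because the last two terms are at most $D'(u,v)$ by the triangle inequality. Since $D'\le0$, we now have $0\le-U(u,v)/2\le\min\{D(a,u),D(a,v)\}$.

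For each $u$, take a path of length $D(a,u)+\eta_u$ from a common root to $u$. Glue the paths of $u$ and $v$ along their first $-U(u,v)/2$ units. The ultrametric inequality makes these identifications consistent. The resulting tree has
\[
T(u,v)-D(u,v)=U(u,v)-D'(u,v)+\eta_u+\eta_v\ge0,
\]
and summing over pairs completes the proof.
\end{proof}

\section{Limits of the Lower Bounds}
\begin{theorem}\label{thm:gap}
For every integer $k\ge2$, there is an instance of \textsc{Hierarchical Cluster Deletion} with $\log\log n=O(k\log k)$ and $\OPT\ge k/4$, on which both LP~\eqref{eq:canon} and $\OPT_{1/2}$ are at most $6$. Hence both lower bounds have gap $\Omega(\log\log n/\log\log\log n)$.
\end{theorem}
The edge sets will be nested and the weights positive, so these are instances of dominating ultrametric fitting. Adding a large constant to all distances makes the input a metric without changing the problem.

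\subsection{Construction}
Let $B=2k$ and $q=4k+1$. Let $\mathcal A$ be the complete $B$-ary tree with depths $0,\dots,q-1$. Number its nodes $1,\dots,M$ in preorder and call them \emph{positions}. The subtree of position $i$ is an interval $[i,\last(i)]$. Give $i$ the weight $\omega_i=B^{-\mathrm{depth}(i)}$, so that $\omega_i\ge1/M$ and $\sum_i\omega_i=q$. Let $j(t)\le t+1$ be the least position $j$ such that $\last(i)\le t$ for all $i\in[j,t]$.

Let $\mathcal T$ be the complete binary tree of height $M$. A link between heights $i-1$ and $i$ has position $i$. Each internal node has one \emph{weak} and one \emph{strong} link to its children. A weak link of position $i$ is \emph{open} at levels $2i-1,\dots,2\last(i)-1$. Strong links are never open.

\paragraph{Vertices.}
Put $N=M^22^{M+2}$ and $\Gamma=N^{6M}$. Give the root of $\mathcal T$ offset $0$. If a node has offset $o$, its weak child has offset $-o$ and its strong child has offset $1-o$. All offsets lie in $[-M,M]$. A node of height $i$ and offset $o$ receives its own \emph{block} of $\Gamma^{i+1}N^o$ vertices. For a link of position $i$, the product of the two block sizes is $\Gamma^{2i+1}$ if the link is weak, and $N\Gamma^{2i+1}$ if it is strong. We have $\log n=O(M^3)$ and $M\le B^q$, so $\log\log n=O(k\log k)$.

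\paragraph{Levels.}
There are $2M$ levels. At levels $2t-1$ and $2t$, the blocks in the subtree of each node of height $t$ form one \emph{group}. Each higher block is a group by itself. The edges are the pairs inside groups, with one exception. A node $a$ of height $t$ \emph{conflicts} with a descendant $\nu$ if the path between them has at least $k$ links that are open at level $2t-1$. In that case we omit from $E_{2t-1}$ all pairs between the two blocks. The edge sets are nested. The weights are
\[
\delta_{2t-1}=\omega_t\,2^{t-M}\,\Gamma^{-(2t+1)},\qquad \delta_{2t}=N^{3M}\,\Gamma^{-(j(t)+t+1)}.
\]

\subsection{Fractional Solutions}
\begin{lemma}\label{lem:frac}
Both LP~\eqref{eq:canon} and $\OPT_{1/2}$ are at most $6$.
\end{lemma}
\begin{proof}
For the LP, put different groups at distance one. Inside a group, use the number of open links between the two blocks, divided by $k$ and capped at one. This is a pseudometric that is nonincreasing in the level and equals one on non-edges.

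For $\OPT_{1/2}$, mark each weak link independently with probability $1/k$. At each level, split the groups along the marked open links. This is a hierarchy, and it separates each non-edge with probability at least $1-(1-1/k)^k\ge1/2$.

In both solutions, two blocks incur a cost only if they are in one group and have an open link between them. At level $2t-1$, the end blocks of the $2^{M-t}$ weak links of position $t$ cost $\omega_t/k$ in total. For any other pair of blocks that incurs a cost, the heights sum to at most $2t-2$. Such a pair costs at most $\delta_{2t-1}\Gamma^{2t}N^{2M}\le N^{-M}$.

At level $2t$, every open link has position less than $j(t)$. One of the two blocks therefore has height at most $j(t)-2$, and the pair costs at most
\[
\delta_{2t}\,\Gamma^{j(t)-1}\,\Gamma^{t+1}N^{2M}=N^{-M}.
\]
There are fewer than $2^{2M+1}$ pairs of blocks. The total cost is at most $q/k+2M\cdot2^{2M+1}N^{-M}\le6$.
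\end{proof}

\subsection{Integral Solutions}
\begin{lemma}\label{lem:int}
Every feasible hierarchy costs at least $k/4$.
\end{lemma}
\begin{proof}
Suppose that a feasible hierarchy costs less than $k/4$, and hence less than $M$. Two nodes of $\mathcal T$ \emph{agree} at a level if one cluster contains more than half of each of their blocks. Agreement is transitive and persists at higher levels. If two nodes do not agree, at least a quarter of the pairs between their blocks are separated.

\emph{Where conflicts can be resolved.} The ends of a strong link of position $i$ agree at level $2i-1$. Otherwise the cost would be at least $\delta_{2i-1}N\Gamma^{2i+1}/4\ge M$.

The ends of every link of position $i$ agree at level $2t$, where $t=\last(i)$. Indeed, $j(t)\le i$, so both ends have height at least $j(t)-1$. If an end below height $t$ did not agree with its ancestor at height $t$, the cost would be at least
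\[
\delta_{2t}\,\Gamma^{j(t)}\,\Gamma^{t+1}N^{-2M}/4=N^M/4\ge M.
\]

Call a weak link of position $i$ \emph{broken} if its ends do not agree at level $2i-1$. Suppose that a node of height $t$ conflicts with a descendant. They do not agree at level $2t-1$, so neither do the ends of some link between them. By the two facts above, that link is weak, broken, and open at level $2t-1$.

Let $\varphi_i$ be the fraction of weak links of position $i$ that are broken. The cost is at least $\frac14\sum_i\omega_i\varphi_i$. We reach a contradiction by proving $\sum_i\omega_i\varphi_i\ge k$.

\emph{A random descent.} Walk down $\mathcal T$ from the root, choosing a child by a fair coin at each step. The positions are visited in the order $M,\dots,1$, so in $\mathcal A$ children come before their parents. Let $\beta_i$ indicate that the weak link available at position $i$ is broken. It is determined before the coin at $i$, and $\E\beta_i=\varphi_i$.

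Define counters recursively. Let $m_i$ be the largest $c_{i'}$ over the children $i'$ of $i$ in $\mathcal A$, or zero if there are none. Set
\[
c_i=\begin{cases}
m_i&\text{if the walk takes the strong link at position $i$},\\
m_i+1&\text{if it takes an unbroken weak link},\\
0&\text{if it takes a broken weak link}.
\end{cases}
\]
If $c_i>0$, there is a downward path in $\mathcal A$, from $i$ to some $t$, at whose positions the walk takes exactly $c_i$ weak links, none of them broken. The positions on this path are precisely the $i'\in[i,t]$ with $\last(i')\ge t$. These weak links are thus all the links of the walk between heights $i-1$ and $t$ that are open at level $2t-1$. If $c_i\ge k$, we would have a conflict with no broken open link. Therefore $c_i,m_i\le k-1$ always.

\emph{Growth of the counters.} Put $g_i=m_i+1-\beta_i\in\{0,\dots,k\}$. This number is determined before the coin at $i$, and one outcome of that coin gives $c_i=g_i$.

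Fix an internal position $a$ of $\mathcal A$ and $s\in\{1,\dots,k\}$. Regard each child $i$ of $a$ with $g_i\ge s$ as a trial, which succeeds if $c_i\ge s$. Each trial succeeds with conditional probability at least $1/2$. So the expected number of failed trials with no earlier success is at most one. If $m_a<s$, every trial is of this kind. Averaging over the $B$ children gives
\[
\frac1B\sum_{i\text{ child of }a}\Pr[g_i\ge s]\le\Pr[m_a\ge s]+\frac1B.
\]
Sum over $s$ and use $k/B=1/2$ to obtain
\[
\E m_a\ge\frac12+\frac1B\sum_{i\text{ child of }a}(\E m_i-\varphi_i).
\]
Applying this through the $q-1=4k$ generations below the root of $\mathcal A$ yields
\[
k-1\ge\E m_1\ge2k-\sum_i\omega_i\varphi_i,
\]
as required.
\end{proof}

Lemmas~\ref{lem:frac} and~\ref{lem:int} prove Theorem~\ref{thm:gap}.

\section{Conclusion}
We have shown that \textsc{Hierarchical Cluster Deletion}, and with it the fitting of dominating ultrametrics and tree metrics, can be approximated within $O(\log\log n)$. The worst-case ratio $\OPT/\OPT_{1/2}$ is determined up to a factor $O(\log\log\log n)$. Neither the canonical LP nor any weaker lower bound can certify a constant factor.

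The main open question is whether a constant-factor approximation exists. The strongest hardness we know is the factor $2-\varepsilon$ inherited from a single level. It would also be useful to handle must-link constraints, and to replace the pattern LP by a combinatorial procedure fast enough for large instances.

\end{document}
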